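# A short proof of the Dubrovin–Zhang loop equation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubrovin and Zhang proved that a tau-symmetric quasitrivial Poisson pencil with semisimple leading term and linearized Virasoro symmetries is determined by a universal loop equation. We give a short algebraic proof of the whole theorem, including the resonant case and the bound $3g-2$ on the jet order. One geometric series computes all coefficients of the loop equation. One induction on pole orders then gives uniqueness, the vanishing of the odd terms and the $3g-2$ bound.

## 1. Introduction

The main theorem of [DZ] is Theorem 3.10.31. It concerns a tau-symmetric quasitrivial Poisson pencil whose leading term comes from a semisimple Frobenius manifold and whose Virasoro symmetries act linearly on the tau-function. It states that such a pencil is obtained from its leading term by the substitution

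$$w_\alpha=v_\alpha+\partial_x\partial_{t^{\alpha,0}}\sum_{g\ge1}\epsilon^{2g}F_g(v,v_x,\dots,v^{(3g-2)}),$$

and that the $F_g$ are uniquely determined by the loop equation.

**Previous work.** The original proof occupies §§3.6.3–3.6.5, 3.9 and 3.10 of [DZ] and relies on [DZ99].

- Givental [Gi] expressed the Virasoro operators through powers of one first-order operator.
- Getzler [Ge] conjugated this operator by the fundamental solution, wrote the Virasoro constraints on the jet space without periods, and reproved uniqueness. He also proved the $3g-2$ conjecture of Eguchi and Xiong [EX] for Gromov–Witten potentials.
- Liu, Qu, Wang and Zhang [LQZ, LQWZ] derived the loop equation directly on the tau cover, allowing a non-flat unit. Their derivation retains the periods and their star product.
- Shadrin and Wang [SW] studied the terms of highest weight in $F_g$, using the loop equation together with Givental's group action.

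The theorem does not assert that a solution exists, or that the resulting pencil is polynomial. These questions were left open in [DZ] and settled later (see [LQWZ, LWZ]). We do not treat them.

**What is new.** The contribution is the proof. It makes the following replacements.

| Step | In [DZ] | Here |
|---|---|---|
| Coefficients of the equation and their rationality | Regularized Laplace integrals, monodromy of a Fuchsian system | A product formula (Lemmas 1, 2) |
| Source term | Star product of periods, isomonodromy equations | Differentiating a trace (Lemma 3) |
| Undetermined constants | Virasoro commutators, asymptotics of periods | A function independent of $v$ has no moving poles (§4) |
| The $3g-2$ bound | A separate analysis of both deformed brackets | The induction that proves uniqueness (§5) |

We never use solutions of the hierarchy, the genus zero Virasoro constraints, or even the fact that the Virasoro flows are symmetries. We also dispense with two assumptions of [DZ, §3.9], rigidity and polynomial dependence on $v^1$, and supply a step missing there at order $\epsilon$.

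Several ideas are borrowed. The operator $\mathcal D$ is Givental's. Its conjugation, the expansion (11) and the weights of the jet variables appear in [Ge]. We treat the tau cover as in [LQWZ]. The use of the highest pole, and the outline of Step 2 in §6, come from [DZ].

Apart from the basic structure of Frobenius manifolds recalled in §2, we use only textbook variational calculus.

## 2. Definitions and statement

### 2.1. The Frobenius manifold

We recall the standard notions from [D1, D2]. Let $M$ be a small ball in a semisimple Frobenius manifold, with metric $\langle\,,\rangle$, flat coordinates $v^\alpha$ and Euler field $E$. The flat fields $e_\alpha=\partial/\partial v^\alpha$ span a space $V$, and $e=e_1$ is the unit. Greek indices are raised and lowered with the metric, and $*$ denotes the adjoint. We write $\partial_a$ for the derivative along a vector $a$.

Let $C_a$ be multiplication by $a$, and put $\mathcal U=C_E$ and $\mathcal V=\frac{2-d}{2}-\nabla E$, where $d$ is the charge. The $C_a$ are self-adjoint and commute. The operator $\mathcal V$ is constant and skew. Quasihomogeneity reads

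$$\partial_a\mathcal U=C_a+[C_a,\mathcal V].\tag{1}$$

We choose the ball so that the eigenvalues $u_1,\dots,u_n$ of $\mathcal U$ are distinct. They are coordinates, and $\pi_i=C_{\partial/\partial u_i}$ are the spectral projectors of $\mathcal U$. Put

$$T=(\lambda-\mathcal U)^{-1}=\sum_i\frac{\pi_i}{\lambda-u_i}.$$

Fix deformed flat coordinates $(\theta_1(z),\dots,\theta_n(z))z^{\hat\mu}z^R$, where $\theta_\alpha(z)=\sum_{p\ge0}\theta_{\alpha,p}(v)z^p$ and $\theta_{\alpha,0}=v_\alpha$. Define the matrix series $S=1+O(z)$ by $Sa=\partial_a\theta_\alpha(z)\,e^\alpha$. The defining equations of these coordinates are

$$\partial_aS=zSC_a,\qquad S^*(-z)S(z)=1,\qquad z\partial_zS=S(z\,\mathcal U-\mathcal V)-\rho^*S.\tag{2}$$

Here $\rho(z)=\hat\mu+z^{\hat\mu}Rz^{-\hat\mu}$ is a polynomial in $z$, independent of $v$, and $\rho^*(z)=-\rho(-z)$. We write $S_\gamma=Se_\gamma$ and $S^\gamma=Se^\gamma$.

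The Poisson pencil of $M$ is $P_2-\lambda P_1$, where

$$P_1Y=\partial_xY,\qquad P_2Y=\mathcal U\,\partial_xY+v_x\cdot(\tfrac12+\mathcal V)Y.$$

The *periods* $p_\alpha(v;\lambda)$ are flat coordinates of the metric $\langle(\mathcal U-\lambda)^{-1}a,b\rangle$, normalized as in [DZ], and $G^{\alpha\beta}$ is the Gram matrix. Explicitly,

$$\partial_a\nabla p_\alpha=C_aT(\tfrac12+\mathcal V)\nabla p_\alpha,\qquad \partial_\lambda p_\alpha=-\partial_ep_\alpha,\qquad G^{\alpha\beta}\,\partial_ap_\alpha\,\partial_bp_\beta=-\langle Ta,b\rangle.\tag{3}$$

They serve only to state the loop equation in its original form.

### 2.2. Jets and the tau cover

A *jet function* is a holomorphic function of finitely many variables $v^{\gamma,r}=\partial_x^rv^\gamma$. We work with germs at a generic jet, so that all $u_{i,x}\neq0$ and no given denominator vanishes. We write $F_{\gamma,r}=\partial F/\partial v^{\gamma,r}$. A jet function has *degree* $k$ if $\mathcal EF=kF$, where $\mathcal E=\sum_r r\,v^{\gamma,r}\partial/\partial v^{\gamma,r}$.

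Capital indices stand for pairs $(\alpha,p)$ with $p\geq 0$. Repeated Greek and capital indices are summed. The Principal Hierarchy consists of the commuting flows

$$D_Iv=\nabla\theta_I\cdot v_x,\qquad\text{that is,}\qquad D_{\alpha,p}v=P_1\nabla\theta_{\alpha,p+1}.$$

Its two-point functions $\Omega_{IJ}(v)=\Omega_{JI}(v)$ satisfy

$$\nabla\Omega_{IJ}=\nabla\theta_I\cdot\nabla\theta_J,\qquad \Omega_{\alpha,p;\gamma,0}=\partial_\gamma\theta_{\alpha,p+1}.\tag{4}$$

The *tau cover* is obtained by adjoining independent variables $t^I,f,f_I$ to the jet variables, with

$$D_It^J=\delta_I^J,\qquad D_If=f_I,\qquad D_If_J=\Omega_{IJ}.$$

Thus $D_I=\partial/\partial t^I$, and we identify $\partial_x=D_{1,0}$.

### 2.3. The Virasoro flows

For $V$-valued series in $z$, put

$$(a,b)=[z^0]\,\langle a(z),b(-z)\rangle,\qquad \mathcal D=\partial_z+z^{-1}(\rho^*-\tfrac12).$$

The operator $\mathcal D$ is self-adjoint, because

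$$(\mathcal Da,b)-(a,\mathcal Db)=[z^0]\,(\partial_z-z^{-1})\langle a(z),b(-z)\rangle=0.$$

So the form

$$B(a,b)=\sum_{m\ge-1}\lambda^{-m-2}(\mathcal D^{m+1}a,b)$$

is symmetric. Set

$$X^{\alpha,p}=z^{p+1}e^\alpha,\qquad X=\sum_{p\geq0}(-z)^{-p}t^{\alpha,p}e_\alpha+f_IX^I,\qquad Q=\sum_{m\geq-1}\frac{Q_m}{\lambda^{m+2}}=\tfrac12B(X,X).$$

Each $Q_m$ is a quadratic form in the $t^I$ and $f_I$. Every variable occurs in finitely many of its monomials, and only finitely many monomials $f_If_J$ occur. Hence the sums below are finite coefficient by coefficient.

The Virasoro flows act on $f$ and on the jets by

$$\partial_{s_m}f=Q_m,\qquad \partial_{s_m}\partial_x^rv_\gamma=\partial_x^{r+1}D_{\gamma,0}Q_m.\tag{5}$$

The operator $L_m$ is obtained from $Q_m$ by the substitution $t^I\mapsto\epsilon^{-1}t^I$, $f_I\mapsto\epsilon D_I$, with derivatives on the right. These are the flows and, up to an additive constant in $L_0$, the operators of [DZ], written in Givental's form. The Appendix matches the two notations.

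### 2.4. The axioms

Consider a pencil of local Poisson brackets in variables $w$, formal in $\epsilon$ and equal to $P_2-\lambda P_1$ at $\epsilon=0$. In all densities, the coefficient of $\epsilon^k$ is a differential polynomial of degree $k$.

**Tau-symmetry.** There are densities $h_I=\theta_I(w)+O(\epsilon)$, with $h_{\alpha,0}=w_\alpha$, such that:

- each $\int h_I$ is a constant linear combination of coefficients $H_p$ of Casimirs $\sum_{p\ge0}\lambda^{-p}H_p$ of the pencil;
- the flows $\partial/\partial t^{\alpha,p}=\{\,\cdot\,,\int h_{\alpha,p+1}\}_1$ satisfy $\partial h_I/\partial t^J=\partial h_J/\partial t^I$.

As in [DZ], we have normalized the leading terms to be $\theta_I$ by a constant triangular change of densities. This loses nothing. The product on $M$ is defined by the flows $t^{\alpha,0}$ at $\epsilon=0$. Tau-symmetry then gives the first equation of (2), which fixes $S$ up to a constant left factor $1+O(z)$.

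**Quasitriviality.** Some substitution $w=v+O(\epsilon)$ turns the pencil into $P_2-\lambda P_1$. Its coefficient of $\epsilon^k$ is rational in the derivatives and has degree $k$.

**Linearization.** This axiom concerns a quasitriviality transformation of the form

$$w_\alpha=v_\alpha+\epsilon^2\partial_xD_{\alpha,0}\mathcal F,\qquad \mathcal F=\sum_{k\ge1}\epsilon^{k-2}F^{[k]},\tag{6}$$

where the $F^{[k]}$ are jet functions. Put $\tau=\exp(\epsilon^{-2}f+\mathcal F)$. The axiom requires that, on the tau cover,

$$\partial_{s_m}\tau=\hat L_m\tau\qquad(m\ge-1)$$

for some linear differential operators $\hat L_m$ in the $t^I$, with coefficients depending only on $t$ and $\epsilon$. We do not assume any relation between $\hat L_m$ and $L_m$.

### 2.5. The theorem

**Theorem** (Dubrovin–Zhang). *Let $M$ be semisimple.*

**(a)** *Every tau-symmetric quasitrivial pencil with leading term $P_2-\lambda P_1$ has a quasitriviality transformation of the form (6), and $h_I=\theta_I(v)+\epsilon^2\partial_xD_I\mathcal F$.*

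**(b)** *A transformation (6) satisfies the linearization axiom if and only if $\mathcal F$ satisfies the loop equation*

$$\begin{aligned}
&\sum_{r\ge0}\mathcal F_{\gamma,r}\left[\partial_x^r\Big(\frac1{E-\lambda}\Big)^{\gamma}+\sum_{k=1}^r\binom rk\,\partial_x^{k-1}\partial_1p_\alpha\;G^{\alpha\beta}\;\partial_x^{r-k+1}\partial^\gamma p_\beta\right]\\
&\quad=-\frac1{16}\operatorname{tr}(\mathcal U-\lambda)^{-2}+\frac14\operatorname{tr}\big[(\mathcal U-\lambda)^{-1}\mathcal V\big]^2\\
&\qquad+\frac{\epsilon^2}2\sum_{k,l\ge0}\big(\mathcal F_{\gamma,k;\sigma,l}+\mathcal F_{\gamma,k}\mathcal F_{\sigma,l}\big)\,\partial_x^{k+1}\partial^\gamma p_\alpha\;G^{\alpha\beta}\;\partial_x^{l+1}\partial^\sigma p_\beta\\
&\qquad+\frac{\epsilon^2}2\sum_{k\ge0}\mathcal F_{\gamma,k}\,\partial_x^{k+1}\big[\nabla\partial_\lambda p_\alpha\cdot\nabla\partial_\lambda p_\beta\cdot v_x\big]^\gamma G^{\alpha\beta}.
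\end{aligned}\tag{7}$$

**(c)** *Equation (7) determines each $F^{[k]}$ up to an additive constant. For odd $k$, $F^{[k]}$ is constant. The function $F_g=F^{[2g]}$ depends only on $v,v_x,\dots,v^{(3g-2)}$.*

Constants do not affect (6), so these statements together give [DZ, Theorem 3.10.31].

The term $\frac14\operatorname{tr}[\,\cdots]^2$ is printed with the opposite sign in the 2001 version of [DZ]. This is a misprint, as the remark at the end of §4 explains.

## 3. The product formula

Put $A_0=1$ and

$$A_k=(\tfrac12-\mathcal V)\,T\,(\tfrac32-\mathcal V)\,T\cdots(k-\tfrac12-\mathcal V)\,T.$$

We identify rational functions of $\lambda$ with their expansions at infinity.

**Lemma 1.** *For $a,b\in V$ and $k,l\ge0$,*

$$B(z^kSa,\,z^lSb)=\langle A_l^*\,T\,A_k\,a,\,b\rangle.\tag{8}$$

*Proof.* By (2), $S$ preserves the form $(\,,)$, and $\mathcal DS=S(\mathcal U+N)$, where

$$N(z^ja)=z^{j-1}(j-\tfrac12-\mathcal V)a.$$

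Therefore

$$B(z^kSa,z^lSb)=\big((\lambda-\mathcal U-N)^{-1}z^ka,\;z^lb\big)=\sum_{j\ge0}\big(T(NT)^jz^ka,\;z^lb\big).$$

Since $N$ lowers the power of $z$ by exactly one, only $j=k+l$ contributes. That term is

$$(-1)^l\big\langle T(\tfrac12-l-\mathcal V)\,T(\tfrac32-l-\mathcal V)\cdots T(k-\tfrac12-\mathcal V)\,Ta,\;b\big\rangle.$$

Absorbing the sign into the first $l$ brackets gives (8). ∎

**Lemma 2.** *For $a,b\in V$ and $k,l\geq0$,*

$$B(z^kSa,z^lSb)=-G^{\alpha\beta}\,(-\partial_\lambda)^k\partial_ap_\alpha\;(-\partial_\lambda)^l\partial_bp_\beta,\tag{9}$$

$$B(\partial_x^kSa,\partial_x^lSb)=-G^{\alpha\beta}\,\partial_x^k\partial_ap_\alpha\;\partial_x^l\partial_bp_\beta.\tag{10}$$

*Proof.* For a period $p$, put $\phi_k=(-\partial_\lambda)^k\nabla p$. By (3), we have $(\lambda-\mathcal U)\phi_1=(\frac12+\mathcal V)\phi_0$ and $\partial_a\phi_0=C_a\phi_1$. Differentiating in $\lambda$ gives

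$$\phi_{k+1}=T(k+\tfrac12+\mathcal V)\phi_k,\qquad \partial_a\phi_k=C_a\phi_{k+1}.$$

The first relation says that $\phi_k=A_k^*\phi_0$. By the last equation of (3), the right side of (9) is then $\langle TA_ka,A_lb\rangle$, which is (8).

Define vectors $a_{kj}$ by

$$(\partial_x+zC_{v_x})^ka=\sum_{j=0}^kz^ja_{kj},\qquad\text{so that}\quad a_{kk}=v_x^k\cdot a.\tag{11}$$

The relations $\partial_aS=zSC_a$ and $\partial_a\phi_j=C_a\phi_{j+1}$ give

$$\partial_x^kSa=\sum_jz^jSa_{kj},\qquad \partial_x^k\partial_ap=\sum_j\langle\phi_j,a_{kj}\rangle.\tag{12}$$

So (10) follows from (9) by bilinearity. ∎

**Lemma 3.** *Let $W=\frac1{16}\operatorname{tr}T^2-\frac14\operatorname{tr}(T\mathcal V)^2$. Then*

$$B\big(zS(a\cdot e_\sigma),\,zSe^\sigma\big)=2\,\partial_aW.$$

*Proof.* Put $H=\frac14T^3-T\mathcal VT\mathcal VT$. By (8), the left side is

$$\operatorname{tr}\big[T(\tfrac12+\mathcal V)T(\tfrac12-\mathcal V)T\,C_a\big]=\operatorname{tr}(HC_a).$$

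The terms linear in $\mathcal V$ cancel because $C_a$ commutes with $T$.

Since $\partial_aT=T(\partial_a\mathcal U)T$, the right side is $\operatorname{tr}(H\,\partial_a\mathcal U)$. By (1), the difference of the two sides is $\operatorname{tr}(H[C_a,\mathcal V])$. This vanishes by cyclicity of the trace, again because $C_a$ commutes with $T$. ∎

Now define

$$K^{\gamma,r}=\partial_x^rB(S_1,S^\gamma)+\sum_{k=1}^r\binom rkB(\partial_x^{k-1}S_1,\,\partial_x^{r-k+1}S^\gamma),\qquad KF=\sum_rF_{\gamma,r}K^{\gamma,r}.$$

By (8), $B(S_1,S^\gamma)=-\big(\frac1{E-\lambda}\big)^\gamma$. By (9) and Lemma 3, $G^{\alpha\beta}\,\nabla\partial_\lambda p_\alpha\cdot\nabla\partial_\lambda p_\beta=-2\nabla W$. Together with (10), this shows that (7), multiplied by $-1$, is term by term the equation

$$\begin{aligned}
K\mathcal F=W&+\frac{\epsilon^2}2\sum_{k,l}\big(\mathcal F_{\gamma,k;\sigma,l}+\mathcal F_{\gamma,k}\mathcal F_{\sigma,l}\big)\,B(\partial_x^{k+1}S^\gamma,\partial_x^{l+1}S^\sigma)\\
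&+\epsilon^2\sum_k\mathcal F_{\gamma,k}\,\partial_x^{k+1}(\nabla W\cdot v_x)^\gamma.
\end{aligned}\tag{13}$$

By (8) and (12), every coefficient of (13) is rational in $\lambda$, vanishes at infinity, and has poles only at $u_1,\dots,u_n$. The periods play no further role.

## 4. Proof of (b)

We need three identities:

$$D_{\gamma,0}X=S_\gamma,\qquad (\partial_a\theta_I)X^I=zSa,\qquad (D_Iv^{\gamma,r})X^I=\partial_x^{r+1}S^\gamma.\tag{14}$$

The first follows from (4), and the second is the definition of $S$. For the third, take $a=v_x\cdot e^\gamma$ in the second and apply $\partial_x^r$.

Write $\partial_s=\sum\lambda^{-m-2}\partial_{s_m}$ and $L=\sum\lambda^{-m-2}L_m$. The first and second derivatives of $Q$ in the variables $f_I$ are $Q^I=B(X,X^I)$ and $Q^{IJ}=B(X^I,X^J)$. Apply $\partial_s$ and $L$ to $\tau$. The terms $\epsilon^{-2}Q$ cancel, leaving

$$\frac{(\partial_s-L)\tau}{\tau}=(\partial_s-Q^ID_I)\mathcal F-\tfrac12Q^{IJ}\Omega_{IJ}-\frac{\epsilon^2}2Q^{IJ}\big(D_ID_J\mathcal F+D_I\mathcal F\,D_J\mathcal F\big).\tag{15}$$

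We compute the three terms in turn.

*First term.* By (5) and (14),

$$\partial_sv^{\gamma,r}=\partial_x^{r+1}B(X,S^\gamma)=\partial_x^r\big[B(S_1,S^\gamma)+B(X,\partial_xS^\gamma)\big].$$

The Leibniz rule and $\partial_xX=S_1$ turn this into $K^{\gamma,r}+B(X,\partial_x^{r+1}S^\gamma)$. By (14), the last summand is $Q^ID_Iv^{\gamma,r}$. Hence the first term of (15) is $K\mathcal F$.

*Second term.* By (4), $\partial_a\Omega_{IJ}=\partial_{a\cdot e_\sigma}\theta_I\,\partial_{e^\sigma}\theta_J$. So (14) and Lemma 3 give $\partial_a(\frac12Q^{IJ}\Omega_{IJ})=\partial_aW$. Thus

$$\tfrac12Q^{IJ}\Omega_{IJ}=W-\kappa$$

for a series $\kappa=\sum\kappa_m\lambda^{-m-2}$ with constant coefficients.

*Third term.* By (14),

$$Q^{IJ}\,D_Iv^{\gamma,k}\,D_Jv^{\sigma,l}=B(\partial_x^{k+1}S^\gamma,\partial_x^{l+1}S^\sigma).$$

Also $D_ID_Jv=\partial_x(\nabla\theta_J\cdot D_Iv)=\partial_x(\nabla\Omega_{IJ}\cdot v_x)$, so

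$$\tfrac12Q^{IJ}D_ID_Jv^{\gamma,k}=\partial_x^{k+1}(\nabla W\cdot v_x)^\gamma.$$

By the chain rule, the third term of (15) is therefore minus the two sums in (13).

Let $\mathcal R=\sum\mathcal R_m\lambda^{-m-2}$ be the left side of (13) minus its right side. We have shown that, for every $\mathcal F$,

$$\partial_{s_m}\tau=(L_m+\kappa_m+\mathcal R_m)\,\tau.\tag{16}$$

If $\mathcal R=0$, the axiom holds with $\hat L_m=L_m+\kappa_m$.

Conversely, assume the axiom and put $N_m=\hat L_m-L_m-\kappa_m$. Then $\tau^{-1}N_m\tau=\mathcal R_m$ involves only the jets and $\epsilon$. If $N_m$ had order $j\geq1$, then $\tau^{-1}N_m\tau$ would have degree $j$ in the independent variables $f_I$, its top part being the principal symbol evaluated at $\epsilon^{-2}f_I$. So $N_m$ is multiplication by a function of $t$ and $\epsilon$. This function equals $\mathcal R_m$, so $\mathcal R_m$ does not depend on the jets.

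Each coefficient of $\mathcal R$ in $\epsilon$ is therefore a rational function of $\lambda$ that does not depend on $v$. Its poles lie among the $u_i$. These are coordinates and can be moved off any given finite set, so there are no poles. The function vanishes at infinity, hence it is zero. This proves (13). ∎

**Remark on the sign.** The forms $Q_{-1}$ and $Q_0$ contain no monomials $f_If_J$. Hence $\kappa_0=[\lambda^{-2}]W=\frac14\operatorname{tr}(\frac14-\mathcal V^2)$, which is the value in [DZ, Theorem 3.10.29]. The source term of (7) must begin with $-\kappa_0\lambda^{-2}$, and this forces our sign. The misprint arises in the proof of [DZ, Lemma 3.10.28], where $(u_i-\lambda)^{-2}$ is integrated without its minus sign.

## 5. Proof of (c)

Let $\mathcal O$ be the ring generated by the functions of $v$ and the $u_{i,x}^{\pm1}$. Give $v^{\gamma,r}$ weight $r-1$ for $r\ge2$, and give each $(\lambda-u_i)^{-1}$ weight $1$. Let $\mathcal W_q$ be the $\mathcal O$-span of the monomials in these quantities of weight at most $q$. In particular $\mathcal W_q=0$ for $q<0$. Checking on generators gives

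$$\mathcal W_q\mathcal W_{q'}\subset\mathcal W_{q+q'},\qquad \partial_x\mathcal W_q\subset\mathcal W_{q+1},\qquad \frac{\partial}{\partial v^{\gamma,r}}\mathcal W_q\subset\mathcal W_{q+1-r}.$$

Moreover, for $j\geq1$, the coefficient of $(\lambda-u_i)^{-j}$ in the Laurent expansion at $u_i$ of an element of $\mathcal W_q$ lies in $\mathcal W_{q-j}$.

By (11), the components of $a_{kj}$ lie in $\mathcal W_{k-j}$. So (8) and (12) give

$$B(\partial_x^kSa,\partial_x^lSb)\in\mathcal W_{k+l+1},\qquad K^{\gamma,r}\in\mathcal W_{r+1}.\tag{17}$$

**Lemma 4.** *If $F$ is a jet function and $KF\in\mathcal W_q$, then $F_{\gamma,r}\in\mathcal W_{q-1-r}$ for all $\gamma,r$. In particular, $KF=0$ implies that $F$ is constant.*

*Proof.* We first find the highest pole of $K^{\gamma,r}$ at $u_i$. The coefficient of $(\lambda-u_i)^{-k-l-1}$ in $B(\partial_x^kSa,\partial_x^lSb)$ comes from the top terms of (12), with every $T$ in (8) replaced by $\pi_i$. We have $\pi_i\mathcal V\pi_i=0$, because $\pi_i$ is self-adjoint of rank one and $\mathcal V$ is skew. So this coefficient is

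$$(\tfrac12)_k(\tfrac12)_l\;u_{i,x}^{k+l}\,\langle\pi_ia,b\rangle,\qquad\text{where }(\tfrac12)_k=\tfrac12\cdot\tfrac32\cdots(k-\tfrac12).$$

Since $\pi_ie=\partial/\partial u_i$, the coefficient of $(\lambda-u_i)^{-r-1}$ in $K^{\gamma,r}$ is

$$c_r\,u_{i,x}^r\,\frac{\partial v^\gamma}{\partial u_i},\qquad c_r=r!+\sum_{k=1}^r\binom rk(\tfrac12)_{k-1}(\tfrac12)_{r-k+1}>0.$$

Now use descending induction on $r$. The claim holds for large $r$, where $F_{\gamma,r}=0$. Suppose it holds for all indices greater than $r$. By (17), the corresponding terms of $KF$ lie in $\mathcal W_q$, so

$$\sum_{j\le r}F_{\gamma,j}K^{\gamma,j}\in\mathcal W_q.$$

Taking the coefficient of $(\lambda-u_i)^{-r-1}$ gives

$$c_r\,u_{i,x}^r\,\frac{\partial v^\gamma}{\partial u_i}\,F_{\gamma,r}\in\mathcal W_{q-1-r}\qquad(i=1,\dots,n).$$

The Jacobian matrix and the $u_{i,x}$ are invertible over $\mathcal O$, which proves the claim for $r$. For the last assertion, take $q=-1$. ∎

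*Uniqueness and parity.* The coefficient of $\epsilon^{k-2}$ in (13) expresses $KF^{[k]}$ through $W$ and the derivatives of the $F^{[j]}$ with $j<k$. By Lemma 4 and induction, each $F^{[k]}$ is unique up to a constant. If $k$ is odd, every term on the right contains a derivative of some $F^{[j]}$ with $j<k$ odd. So, by induction, $F^{[k]}$ is constant for odd $k$.

*The jet order.* We prove by induction on $g$ that

$$(F_g)_{\gamma,r}\in\mathcal W_{3g-2-r}.\tag{18}$$

By Lemma 4, it suffices to show that $KF_g\in\mathcal W_{3g-1}$. For $g=1$ we have $KF_1=W\in\mathcal W_2$. For $g\ge2$, the induction hypothesis gives

$$(F_{g-1})_{\gamma,k;\sigma,l}+\sum_{j=1}^{g-1}(F_j)_{\gamma,k}(F_{g-j})_{\sigma,l}\in\mathcal W_{3g-4-k-l},\qquad (F_{g-1})_{\gamma,k}\in\mathcal W_{3g-5-k}.$$

In (13), the first expression is multiplied by an element of $\mathcal W_{k+l+3}$, by (17). The second is multiplied by an element of $\mathcal W_{k+4}$, since the components of $\nabla W$ lie in $\mathcal W_3$. Both products lie in $\mathcal W_{3g-1}$, which proves (18).

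For $r>3g-2$, (18) says that $(F_g)_{\gamma,r}=0$. ∎

**Example.** For $n=1$ we have $W=\frac1{16}T^2$ and $c_1=\frac32$, so $F_1=\frac1{24}\log v_x$. In genus two, the pole of order five gives $\frac{945}{16}v_x^4\,\partial F_2/\partial v^{(4)}=\frac{105}{2048}v_x^2$. This is the known coefficient $1/(1152\,v_x^2)$.

## 6. Proof of (a)

Write $\delta h=\sum_r(-\partial_x)^rh_{\gamma,r}\,e^\gamma$ for the variational derivative. We use two standard facts.

- **(V1)** If $\partial_xg$ is constant, then $g$ is constant. Indeed, if $r$ is the highest jet order occurring in $g$, then order $r+1$ occurs in $\partial_xg$.
- **(V2)** If $\delta h=0$, then locally $h=\partial_xg+c$, with $g$ a jet function and $c$ a constant [O, Theorem 4.7 and §5.4]. If $h$ also has degree $k\ne0$, then $h$ is a total derivative, since $kh=\mathcal Eh=\partial_x(\mathcal Eg+g)$.

Express everything in the variables $v$ given by quasitriviality. A superscript $[k]$ denotes the coefficient of $\epsilon^k$.

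**Step 1: the flows are those of the Principal Hierarchy.** Let $\sum\lambda^{-p}H_p$ be a Casimir. Fix $k\ge1$ and put $Y_p=\delta H_p^{[k]}$, which has degree $k$. The Casimir condition reads

$$\partial_xY_0=0,\qquad \partial_xY_{p+1}=P_2Y_p.$$

A constant of positive degree is zero, so (V1) and induction give $Y_p=0$ for all $p$.

Hence $\delta h_I^{[k]}=0$ for $k\ge1$, and the flows of the pencil are the $D_I$. By (V2), each $h_I^{[k]}$ is a total derivative. Tau-symmetry gives

$$\partial_xh_I^{[k]}=D_Ih_{1,0}^{[k]}.\tag{19}$$

**Step 2: $h_{1,0}^{[k]}$ is a second derivative for $k\geq2$.** Let $k\geq1$, write $h_{1,0}^{[k]}=\partial_xg$, and put $Y=\delta g$. By (V1), $\mathcal Eg-(k-1)g$ is constant, so $Y$ has degree $k-1$.

By (19) and (V1), $D_Ig-h_I^{[k]}$ is constant. The usual formula for the variational derivative of a time derivative then gives

$$0=\delta(D_Ig)=D_IY-\nabla\theta_I\cdot\partial_xY.$$

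Pair this with $b\in V$, multiply by $X^I$ and sum over $I$. By (14),

$$\sum_r\langle Y,b\rangle_{\gamma,r}\;S^{-1}\partial_x^{r+1}S^\gamma=z\,b\cdot\partial_xY.\tag{20}$$

By (12), $S^{-1}\partial_x^{r+1}S^\gamma$ is a polynomial in $z$ with leading term $z^{r+1}v_x^{r+1}\cdot e^\gamma$, and $v_x$ is invertible. The right side of (20) is linear in $z$. Comparing the highest powers of $z$ shows that $Y$ depends only on $v$.

If $k\ge2$, then $Y$ has positive degree, so $Y=0$. By (V2), $h_{1,0}^{[k]}=\partial_x^2F^{[k]}$ for some jet function $F^{[k]}$.

**Step 3: the case $k=1$.** Here the quasitriviality transformation may have to be changed. For example, $w(x)=v(x+\epsilon)$ preserves $P_2-\lambda P_1$ but is not of the form (6).

Call a vector field $Y(v)$ *special* if there is a vector field $Y'$ with $\partial_aY=a\cdot Y'$ for all $a$. We claim that the flow $\xi_Y$ defined by $\xi_Yv=v_x\cdot Y$ then preserves both $P_1$ and $P_2$.

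The expression $\partial_c\langle a\cdot b,Y\rangle$ is symmetric in $a,b,c\in V$. So $a\cdot Y=\partial_a\nabla\psi$ for some function $\psi(v)$. Thus $\xi_Yv=P_1\nabla\psi$, and $\xi_Y$ preserves $P_1$.

Next, $P_2\nabla\psi=v_x\cdot Z$, where $Z=\mathcal UY+(\frac12+\mathcal V)\nabla\psi$. By (1),

$$\partial_aZ=a\cdot\big(\mathcal UY'+(\tfrac32+\mathcal V)Y\big).$$

So $Z$ is special too, and $\xi_Z$ preserves $P_1$. The flow $\xi_Z-\lambda\xi_Y$ is Hamiltonian for $P_2-\lambda P_1$, hence preserves it. The terms linear in $\lambda$ give $\operatorname{Lie}_{\xi_Y}P_2=-\operatorname{Lie}_{\xi_Z}P_1=0$, proving the claim.

Now let $Y$ be the field of Step 2 for $k=1$. Equation (20) with $b=e$ shows that it is special, with $Y'=\nabla\langle Y,e\rangle$. In particular $Y=\nabla\varphi$ for some function $\varphi(v)$. Applying (V2) to $g-\varphi$ gives

$$h_{1,0}^{[1]}=\partial_x\varphi+\partial_x^2F^{[1]}=\xi_Yv_1+\partial_x^2F^{[1]}.$$

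Replace $v$ by $\exp(\epsilon\xi_Y)v$. By the claim, this gives another quasitriviality transformation, and for it $h_{1,0}^{[1]}=\partial_x^2F^{[1]}$. Steps 1 and 2 apply to the new variables as well.

**Step 4: conclusion.** We now have $h_{1,0}^{[k]}=\partial_x^2F^{[k]}$ for all $k\ge1$. By (19) and (V1), $h_I^{[k]}-\partial_xD_IF^{[k]}$ is constant. It is also a total derivative, so it vanishes by (V1). Hence

$$h_I=\theta_I(v)+\epsilon^2\partial_xD_I\mathcal F.$$

The case $I=(\alpha,0)$ is (6). This completes the proof of the theorem. ∎

## Appendix. The notation of [DZ] for the Virasoro operators

In [DZ, §§3.10.1–3.10.2], the quadratic form defining $\partial_{s_m}$ and $L_m$ is $\lim_{\nu\to0}\frac12B^\nu_m(X,X)$. Here $B_m^\nu(a,b)$ is the coefficient of $\lambda^{-m-2}$ in

$$-\Lambda^\nu_\alpha[a]\,G^{\alpha\beta}(\nu)\,\Lambda^{-\nu}_\beta[b],\qquad \Lambda_\alpha^\nu[a]=\int_0^\infty e^{-\lambda z}\langle a(z),z^{\hat\mu}z^Re_\alpha\rangle\,z^{\nu-1/2}\,dz.$$

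The matrix $G(\nu)$ is constant, and the integrals are evaluated termwise as Gamma functions. Written out on monomials $z^ka$ and $z^lb$, as in [DZ, §3.10.2], the expression is

$$\frac1\pi\sum_{r\ge0}\lambda^{-k-l-r-1}\Big\langle a,\;[e^{R\partial_\nu}]_r\Big(\Gamma(\hat\mu+\nu+k+r+\tfrac12)\cos\pi(\hat\mu+\nu)\,\Gamma(l+\tfrac12-\hat\mu-\nu)\Big)b\Big\rangle,$$

where $[\ ]_r$ is the component of $\operatorname{ad}\hat\mu$-weight $r$.

In the coefficient of $\lambda^{-1}$ we have $k+r=-l$. By Euler's reflection formula, the product in parentheses is then the constant $(-1)^l\pi$. So only $r=0$ survives, and $B^\nu_{-1}(a,b)=(a,b)$.

Integration by parts gives $\lambda\Lambda^\nu[a]=\Lambda^\nu[(\mathcal D+\nu/z)a]$. Therefore

$$B^\nu_m(a,b)=\big((\mathcal D+\nu/z)^{m+1}a,\,b\big)\qquad(m\ge-1).$$

At $\nu=0$ this is the definition in §2.3, for every spectrum, resonant or not.
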